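\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\SSR}{{\mathcal S}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bn}{{\bf n}}

\begin{document}
\begin{center}
  \Large\textbf{Many-server queues with long-tailed and
    subexponential service times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\noindent
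  The waiting time in a single-server queue is the supremum of a random
  walk. We show that an asymptotic version of this representation holds
  for the $GI/GI/s$ queue whenever the service time distribution is
  long-tailed. For any number of servers and any stable load $\rho$, the
  tail of the stationary waiting time is equivalent to
  $\rho^{s-k}k!/s!$ times that of an explicit functional of $s+1$
  independent random walks, where $k$ is the integer part of $\rho$. For
  $\rho<1$ we deduce a closed formula, valid if and only if the
  integrated tail distribution is subexponential.

  \vskip 0.2cm
  \noindent
  {\it Short title.\/} Many-server queues with long tails.
\end{quotation}

\section{Introduction}
\label{sec:intro}

The theory of convolutions of heavy-tailed distributions has two layers.
Long-tailedness alone allows tail asymptotics to be \emph{transferred}
from one convolution to another, whether or not they can be evaluated.
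Subexponentiality allows them to be \emph{evaluated}, by the principle of
a single big jump. Foss, Korshunov and Zachary \cite{FKZ} separate these
layers clearly (compare their Theorems~5 and 6 with their Theorem~15).
The standard application is to the single-server queue. There the
stationary waiting time is the supremum of a random walk, and so a
geometric sum of independent ladder heights, and its tail was found by
Pakes \cite{P} and Veraverbeke \cite{V}.

With $s\ge2$ servers this representation is lost. Let $\rho<s$ be the
load and $k$ its integer part. Whitt \cite{W} conjectured tail
asymptotics corresponding to $s-k$ big service times; for related moment
results see Scheller-Wolf and Vesilo \cite{SV}. Foss and Korshunov
\cite{FK06} found exact asymptotics for $s=2$ in two cases: $\rho<1$ with
a subexponential integrated tail, and $1<\rho<2$ with an intermediate
regularly varying one. For general $s$ they obtained bounds in
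\cite{FK12}, together with a principle of $s-k$ big jumps for
intermediate regularly varying tails and non-integer $\rho$. Blanchet and
Murthy \cite{BM} found the order of the tail for $s=2$, $\rho=1$ and
regular variation. Bazhba et al.\ \cite{BBRZ} gave logarithmic
asymptotics for the transient queue length with Weibull service times.
All these results identify the most likely configuration of big jumps,
which changes with the tail and with the load. The general problem is
discussed by Foss \cite{F}.

Our aim is to supply the first of the two layers for every stable
$GI/GI/s$ queue. Let $S^1,\dots,S^s$ be independent random walks whose
steps are service times, each started from the integrated tail
distribution, and let $T$ be an independent walk whose steps are
interarrival times. Put
\begin{equation}\label{eq:M}
  M=\sup_{n_1,\dots,n_s\ge0}
  \Bigl(\min_{1\le i\le s}S^i_{n_i}-T_{n_1+\dots+n_s}\Bigr).
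\end{equation}
We prove that, if the service time distribution is long-tailed, then the
stationary waiting time $D$ satisfies
\begin{equation}\label{eq:main}
  \Pr(D>x)\sim\frac{\rho^{s-k}\,k!}{s!}\,\Pr(M>x)
  \quad\mbox{ as }x\to\infty.
\end{equation}
Integer loads are included, and no moments beyond the first are needed.
The service time distribution need not be subexponential, and the proof
never determines how many big jumps occur. The idea of comparing the
queue with $s$ independent, permanently busy servers is that of Gamarnik
and Goldberg \cite{GG} (see also \cite{GL}), who used it to obtain upper
bounds. What is new is that the comparison is asymptotically exact up to
an explicit factor, which depends on $s$ and $\rho$ alone.

Our approach rests on an exact decomposition of $\Pr(D>x)$ in terms of
residual service times, and on the insensitivity of $\Pr(M>x)$ to bounded
shifts. Both are given in Section~\ref{sec:basic}. In
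Section~\ref{sec:long} we study long service times, first for the
independent servers and then for the queue. The key result,
Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}; it is
\eqref{eq:main}, and it yields the corresponding result for the queue
length. In Section~\ref{sec:sub} we turn to the second layer. For
$\rho<1$ and any $s$, Theorem~\ref{thm:sub} gives the tail of $D$ in
closed form, an extension hoped for in \cite{FK06}, and shows that
subexponentiality is necessary as well as sufficient. For $\rho\ge1$ we
do not reduce the right side of \eqref{eq:main} to a closed form.

For background on renewal theory and many-server queues see
Asmussen~\cite{A}.

\section{Basic results}
\label{sec:basic}

A distribution $F$ with tail $\ov F(x)=F(x,\infty)$ is
\emph{long-tailed}, written $F\in\LL$, if $\ov F(x)>0$ for all $x$ and
$\ov F(x+c)\sim\ov F(x)$ for all $c$. Then for each $\eps>0$ there is a
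constant $C$ such that
\begin{equation}\label{eq:pot}
  \ov F(x-y)\le Ce^{\eps y}\,\ov F(x),\qquad x,y\ge0.
\end{equation}
In particular $\ov F$ decays more slowly than any exponential. Limits are
as $x\to\infty$ unless stated otherwise.

We consider the first-come-first-served queue with $s$ identical servers.
The interarrival times $\tau_n$ and the service times $\sigma_n$ form
independent i.i.d.\ sequences of positive random variables, with finite
means $a$ and $b$, and $\rho=b/a<s$. \emph{Throughout, the distribution
$B$ of the service times is long-tailed.} Then so is the integrated tail
distribution $B_e$, given by $\ov{B_e}(x)=b^{-1}\int_x^\infty\ov
B(y)\,dy$. We put
\[
  k=\lfloor\rho\rfloor,\qquad m=s-k,\qquad
  \kappa=\prod_{i=0}^{m-1}\frac{\rho}{s-i}=\frac{\rho^{s-k}k!}{s!}.
\]
Thus $m$ is the least number of servers whose removal destroys stability.

We use the stationary version of the queue on the whole time axis
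\cite{KW,L}. A typical customer waits for a time $D$. On arrival he finds
$Q$ customers waiting and a vector $R$ of residual service times, listed
in random order, with zeros for idle servers. Departures are processed
before a simultaneous arrival. A service time may be regarded as drawn
when its service starts, from an i.i.d.\ sequence attached to the server
concerned.

Let $\xi^i_l$, $1\le i\le s$, $l\ge0$, be independent of each other and
of the $\tau_n$, with distribution $B_e$ for $l=0$ and $B$ for $l\ge1$.
Put $S^i_l=\xi^i_0+\dots+\xi^i_l$ and $T_n=\tau_1+\dots+\tau_n$, with
$T_0=0$. Define $M$ by \eqref{eq:M}, and write $p(x)=\Pr(M>x)$. For each
$i$ the points $S^i_l$ form a stationary renewal process, which we extend
to all of $\R$; its law is invariant under reflection. Let $N$ be the
counting measure of the superposition of these $s$ processes, and let
$U_0\le U_1\le\dots$ be its positive points. Then
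$M=\sup_n(U_n-T_n)$, so that
\begin{equation}\label{eq:MN}
  \{M>x\}=\{N(0,x+T_n]\le n\mbox{ for some }n\ge0\}.
\end{equation}

We need two elementary facts. Let $\zeta(t)$ be the total number of
points in $[0,t]$ of $s$ independent renewal processes with interval
distribution $B$, each having a point at $0$. It has a finite exponential
moment, and $\zeta(t)/t\to s/b$ in $L^1$ as $t\to\infty$.
\begin{itemize}
\item[(R1)] Given the past, the number of points of $N$ in a future
  interval of length $t$ is stochastically at most $\zeta(t)$. So is the
  number of services which the queue starts in such an interval, even
  given the whole arrival process.
\item[(R2)] Given its past up to time $t$, each renewal process has at
  most one point in $(t,t+y]$ with probability at least $\ov B(y)$.
\end{itemize}

\begin{lemma}\label{lem:L}
  The random variable $M$ is finite, and its distribution is long-tailed.
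\end{lemma}

\begin{proof}
  Finiteness holds since $U_n/n\to b/s<a$. Fix $c,\eps>0$. Choose $H>c$
  such that $\ov F(y+c)\ge(1-\eps)\ov F(y)$ for all $y\ge H$, for both
  $F=B$ and $F=B_e$. Let $l_i$ be the first $l\ge0$ with $\xi^i_l>H$, and
  let $M'$ be the value of \eqref{eq:M} after $c$ has been subtracted
  from each $\xi^i_{l_i}$.

  Given $l_i$ and all the other variables, $\xi^i_{l_i}$ has the
  distribution $B$ or $B_e$ conditioned on $(H,\infty)$. Subtracting $c$
  therefore multiplies the probability that it exceeds any given level by
  at least $1-\eps$. Since \eqref{eq:M} is non-decreasing in each
  $\xi^i_l$, we obtain $\Pr(M'>x)\ge(1-\eps)^sp(x)$.

  Suppose that $M'>x$ and that $Hl_i\le x$ for all $i$. Any indices
  $n_1,\dots,n_s$ which show that $M'>x$ then satisfy $n_i\ge l_i$ for
  all $i$, and so $M>x+c$. Hence
  \[
    p(x+c)\ge(1-\eps)^sp(x)-s\,\Pr(Hl_1>x).
  \]
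  The last term decays exponentially, while $p(x)\ge\ov{B_e}(x)^s$.
\end{proof}

We now give the decomposition. For $r\in(0,\infty)^s$ let $N_r$ be the
superposition of the renewal processes on $(0,\infty)$ with each
$\xi^i_0$ replaced by $r_i$. Given $x\ge0$, let $\iota_n(r)$ be the
largest $i\in\{0,\dots,n\}$ such that
\begin{equation}\label{eq:iota}
  N_r(T_i,T_n+x]\le n-i,
\end{equation}
with $\iota_n(r)=\infty$ if there is none. For positive integers $L$ and
$q$ put
\begin{align*}
  g_L(r)&=\frac1L\sum_{n\ge0}\Pr(\iota_n(r)<L),\\
  g_{L,q}(r)&=\frac1L\sum_{n\ge0}
  \Pr\bigl(\iota_n(r)<L,\ N_r(0,T_{L\wedge n}]\le q\bigr).
\end{align*}
These functions depend on $x$ and are symmetric in $r$. We set them equal
to zero if some $r_i=0$.

\begin{lemma}\label{lem:dec}
  We have $\Pr(D>x)=\E g_1(R)$. Further, for all $L$ and $q$,
  \[
    \E[g_{L,q}(R);\,Q\ge q]\le\Pr(D>x)\le\E g_L(R)+\E[g_1(R);\,Q\le L].
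  \]
\end{lemma}

\begin{proof}
  Let customer $n$ arrive at time $T_n$ and wait for a time $D_n$. For
  $i\le n$ let $G_{i,n}$ be the event that customer $i$ finds all servers
  busy, and that $i$ is the largest index $l\le n$ for which there are at
  most $n-l$ departures in $(T_l,T_n+x]$.

  On $G_{i,n}$ there are at most $l-i-1$ departures in $(T_i,T_l]$, for
  $i<l\le n$, and at most $n-i$ in $(T_i,T_n+x]$. So one of the customers
  $i,\dots,n$ is waiting at each time in $[T_i,T_n+x]$, and in particular
  $D_n>x$.

  Conversely, suppose that $D_n>x$, and let $i_0\le n$ be the last
  customer who finds nobody waiting; he exists because $\rho<s$. The
  customers $i_0,\dots,n$ all find the servers busy, and there are at
  most $n-i_0$ departures in $(T_{i_0},T_n+x]$. Hence some $G_{i,n}$
  occurs. These events are disjoint for fixed $n$, so stationarity gives
  \begin{equation}\label{eq:G}
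    \Pr(D>x)=\sum_{n\ge i}\Pr(G_{i,n})\quad\mbox{ for each }i.
  \end{equation}

  Suppose that customer $0$ finds residual service times $r$, all
  positive. The departure process then coincides with $N_r$ until a
  server first becomes idle. By the count above, this does not happen by
  time $T_n+x$ on either of the events $G_{0,n}$ and $\{\iota_n(r)=0\}$.
  So these events coincide, which proves the identity. More generally,
  for any $i\le n$,
  \begin{equation}\label{eq:Gsum}
    \sum_{n'\ge i}\Pr(G_{i,n'},\ \mbox{customer $i$ finds at most $L$
    waiting})=\E[g_1(R);\,Q\le L].
  \end{equation}

  For the inequalities, average \eqref{eq:G} over $0\le i<L$. If
  customers $0,\dots,i$ all find the servers busy, then $G_{i,n}$ is
  equivalent to $\iota_n(r)=i$. If one of them does not, then customer
  $i$ finds at most $L$ customers waiting. With \eqref{eq:Gsum} this
  gives the upper bound. For the lower bound, note that if customer $0$
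  finds at least $q$ customers waiting and $N_r(0,T_{L\wedge n}]\le q$,
  then no server is idle up to time $T_{L\wedge n}$.
\end{proof}

The next lemma says that $k$ servers cannot keep up with the arrivals.
Only the case $k=\rho$ needs an argument.

\begin{lemma}\label{lem:crit}
  Let $N^0$ be the superposition of $k$ independent renewal processes
  with interval distribution $B$, each having a point at $0$, and
  independent of the $T_n$. Then, for any $c\ge0$,
  $\sup_n(n-N^0[0,T_n+c])=\infty$ a.s.
\end{lemma}

\begin{proof}
  It suffices to prove this, for all integers $c$, for the superposition
  $N'$ of $k$ stationary processes. Indeed, moving their first points to
  $0$ costs only a finite random increase in $c$.

  The sequence $X_n=n-N'(0,T_n]$ has stationary increments, and
  $X_n/n\to1-k/\rho\ge0$. By a theorem of Kesten \cite{Ke}, partial sums
  of a stationary sequence which tend to infinity almost surely do so at
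  least linearly. Applying this to $-X_n$, we see that a.s.\ there is an
  integer $z$ such that $X_n\ge-z$ infinitely often.

  Fix $z,z'\ge1$ and put $j=z+z'+k$. Suppose that $X_n\ge-z$. By Markov's
  inequality and (R2), with conditional probability at least
  $\frac12\ov B(2aj+c)^k$ we have $n+j-N'(0,T_{n+j}+c]\ge z'$. L\'evy's
  zero--one law now shows that the supremum is a.s.\ at least $z'$.
\end{proof}

\section{Long service times}
\label{sec:long}

We first show that, at the moment when the event in \eqref{eq:MN} is
realised, at least $m$ of the renewal processes are deep inside long
intervals. As a result, that moment is hardly affected by bounded shifts.

Fix $K>0$, let $x\ge2K$, and put $\theta_n=x+T_n$. Define
\[
  \II^+=\{n\ge0: N(K,\theta_n-K]\le n\},\qquad
  \II^-=\{n\ge0: N(-K,\theta_n+K]\le n\},
\]
so that $\II^-\subset\II^+$. Let $\nu=\min\II^+$ and $\nu^-=\min\II^-$,
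with $\min\emptyset=\infty$, and let $\TT=\{n\in\II^+:n\le\nu^-\}$. By
\eqref{eq:MN} and Lemma~\ref{lem:L},
\begin{equation}\label{eq:nu}
  \Pr(\nu<\infty)=p(x-2K)\sim p(x).
\end{equation}
Write $\Pr_x$ and $\E_x$ for probability and expectation given
$\nu<\infty$. Let $A(t)$ be the vector of the ages of the $s$ renewal
processes at time $t$.

\begin{lemma}\label{lem:fp}
  For each fixed $K$ the following hold.

  {\rm(i)} $\sup_x\E_x|\TT|^2<\infty$.

  {\rm(ii)} For any $H$ and $d$, with $\Pr_x$-probability tending to one,
  each of the vectors $A(\theta_\nu),\dots,A(\theta_{\nu+d})$ has at
  least $m$ coordinates greater than $H$.

  {\rm(iii)} $\lim_{d\to\infty}\limsup_{x\to\infty}\Pr_x(\nu^--\nu>d)=0$.
\end{lemma}

\begin{proof}
  Let $\GG_n$ be generated by $T_1,\dots,T_n$ and by the $s$ processes up
  to time $\theta_n-K$. Then $\nu$ is a stopping time. Put
  $t_0=\theta_\nu-K$. The minimality of $\nu$ gives
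  \begin{equation}\label{eq:min}
    N(K,t_0]=\nu,\qquad N(K,\theta_l-K]\ge l\quad\mbox{for }l\le\nu.
  \end{equation}
  The count $Z=N(-K,K]$ is $\GG_0$-measurable. The event $\{\nu<\infty\}$
  depends on the renewal processes only through their points to the right
  of $K$. So, by (R1) in reversed time, $Z$ is stochastically at most
  $\zeta(2K)$ under $\Pr_x$.

  To prove (i), choose $j_0$ with $\Pr(T_{j_0}\ge2K)\ge3/4$. Call an
  index $n\ge j_0$ \emph{final} if
  \[
    n-N(K,\theta_n-K]\ge Z+j_0\quad\mbox{ and }\quad T_n-T_{n-j_0}\ge2K.
  \]
  This event belongs to $\GG_n$. It implies that $n-j_0\in\II^-$, and so
  that $\nu^-\le n$. Put $j=Z+j_0+s$. Since $\Pr(T_l\le4al)\ge3/4$ for
  all $l$, it follows from (R2) that, on $\{n\in\II^+\}$,
  \[
    \Pr(n+j\mbox{ is final}\mid\GG_n)\ge\pi:=\tfrac12\ov B(4aj)^s.
  \]
  Make such a trial at $n=\nu$, and after each failure at $n$ make
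  another at the first element of $\II^+$ beyond $n+j$. Each trial
  accounts for at most $j+1$ elements of $\TT$, and there are no further
  elements after a success. Hence
  $\E(|\TT|^2\mid\GG_\nu)\le2(j+1)^2/\pi^2$. By \eqref{eq:pot} this is
  $O(e^{\eps Z})$ for every $\eps>0$, and (i) follows.

  For (ii), let $M'$ be the copy of $M$ obtained by moving the origin of
  the renewal processes to $K$, so that $\{\nu<\infty\}=\{M'>x-2K\}$. By
  \eqref{eq:min}, on this event
  \[
    M'-(x-2K)=\sup_{l\ge0}\bigl(U'_l-(T_{\nu+l}-T_\nu)\bigr),
  \]
  where $t_0+U'_0\le t_0+U'_1\le\dots$ are the points of $N$ after $t_0$.
  Suppose that fewer than $m$ coordinates of $A(t_0)$ exceed $H$. Then
  $k+1$ of the processes have ages at most $H$, so each of their residual
  lifetimes has conditional tail at most $\ov B(\cdot)/\ov B(H)$.
  Discarding the other processes can only increase the supremum above,
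  and it remains finite since $k+1>\rho$. So there is a constant $c=c(H)$
  such that, given $\GG_\nu$, the supremum is at most $c$ with
  probability at least $1/2$. The event in question therefore has
  probability at most
  \[
    2\Pr(x-2K<M\le x-2K+c)=o(p(x)),
  \]
  by Lemma~\ref{lem:L}. Thus the $m$ largest ages at $t_0$ tend to
  infinity in $\Pr_x$-probability. Since $B\in\LL$, for every fixed $t$
  \begin{equation}\label{eq:frozen}
    \Pr_x(\mbox{these $m$ processes have no points in }(t_0,t_0+t])\to1.
  \end{equation}
  As $\theta_{\nu+d}-t_0$ is distributed as $K+T_d$, this proves (ii).

  For (iii), bound the other $k$ processes after $t_0$ by moving their
  next points back to $t_0$. This produces a copy of $N^0$ which is
  independent of $\GG_\nu$ and of $T'_l=T_{\nu+l}-T_\nu$. On the event in
  \eqref{eq:frozen}, and for $T'_l+2K\le t$,
  \[
    N(-K,\theta_{\nu+l}+K]\le Z+\nu+N^0[0,T'_l+2K].
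  \]
  So $\nu+l\in\II^-$ as soon as $l-N^0[0,T'_l+2K]\ge Z$. The result
  follows from Lemma~\ref{lem:crit} and the tightness of $Z$.
\end{proof}

We now turn to the queue, and to the source of the constant $\kappa$.
While $i<m$ servers are blocked by long services, the queue starts new
services at rate $1/a$. Permanently busy servers would start them at rate
$(s-i)/b$. Once $m$ servers are blocked, the two rates agree. The product
of the ratios is $\kappa$, and the next lemma makes this precise.

Let $\Pi$ be the product of $s$ copies of $B_e$. Given $K$, a \emph{cell}
is a product of $s$ intervals of the form $(lK,(l+1)K]$, $l=0,1,\dots$
We call a cell \emph{$H$-good} if at least $m$ of its sides are contained
in $(H,\infty)$.

\begin{lemma}\label{lem:res}
  For any $\eps>0$ there exist $K$ and $C$ such that

  {\rm(i)} $\Pr(R\in I)\le C\,\Pi(I)$ for every cell $I$;

  {\rm(ii)} $|\Pr(R\in I)-\kappa\Pi(I)|\le\eps\Pi(I)$ for every $K$-good
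  cell $I$;

  {\rm(iii)} for each $q$, the supremum of $\Pr(R\in I,\,Q\le q)/\Pi(I)$
  over $H$-good cells tends to zero as $H\to\infty$.
\end{lemma}

\begin{proof}
  We use the time-stationary version of the queue. Let $\Delta\ge1$, and
  for $u=0,1,\dots$ call the time interval $(-u\Delta,(1-u)\Delta]$
  \emph{block}~$u$. Let $K\ge4\Delta$ be a multiple of $\Delta$. Consider
  a cell $I$ whose sides other than $(0,K]$ are $I_i=(y_i,y_i+K]$,
  $1\le i\le j$. We may assume that $j\ge1$.

  \emph{Step 1: reduction to infinite service times.} Given
  $\bu=(u_1,\dots,u_j)$, count the tuples $(n_1,\dots,n_j;n)$ of
  customers, with the $n_i$ distinct, such that
  \begin{itemize}
  \item customer $n$ arrives in block $0$;
  \item when the service times of $n_1,\dots,n_j$ are replaced by
    $\infty$, customer $n_i$ starts service in block $u_i$, for each $i$.
  \end{itemize}
  Let $\Lambda(\bu)$ be $a\Delta^{-j-1}$ times the mean of this count.
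  Define $\Lambda^-(\bu)$ in the same way, requiring also that $n$ finds
  the other $s-j$ residual service times in $(0,K]$. Define
  $\Lambda_q(\bu)$ by requiring instead that $n$ finds at most $q$
  customers waiting. Put
  \[
    I_i^\pm=(y_i\mp\Delta,\,y_i+K\pm\Delta],\qquad
    w_i^\pm(u)=\frac{\Delta\,B(I_i^\pm+u\Delta)}{b\,B_e(I_i)}.
  \]

  Consider a service which starts in block $u$. If its residual at some
  time in block $0$ lies in $I_i$, then its length lies in
  $I_i^++u\Delta$. If $u\ge1$ and its length lies in $I_i^-+u\Delta$,
  then its residual lies in $I_i$ throughout block $0$. In both cases it
  lasts beyond time $\Delta$, and until then it acts as an infinite
  service. The service times of $n_1,\dots,n_j$ are independent of the
  rest of the input, and block $0$ contains $\Delta/a$ arrivals on
  average. So the Palm formula gives
  \begin{equation}\label{eq:sand}
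    \sum_{\bu\ge1}\Lambda^-(\bu)\prod_{i}w_i^-(u_i)
    \le\frac{s!}{(s-j)!}\,\frac{\Pr(R\in I)}{b^j\prod_{i}B_e(I_i)}
    \le\sum_{\bu\ge0}\Lambda(\bu)\prod_{i}w_i^+(u_i).
  \end{equation}
  The upper bound holds also for $\Pr(R\in I,\,Q\le q)$, with $\Lambda_q$
  in place of $\Lambda$.

  \emph{Step 2: queues with blocked servers.} By symmetry we take
  $u_1\ge\dots\ge u_j$ and count only tuples with $n_1<\dots<n_j$. This
  loses a factor of at most $j!$, and loses nothing if the $u_i$ are
  distinct. For positive integers $\bv=(v_1,\dots,v_j)$, run the queue as
  follows. Successively for $i=1,\dots,j$, let $n_i$ be the $v_i$th
  customer to start service in block $u_i$, counting only customers after
  $n_{i-1}$, and \emph{mark} him by giving him an infinite service time.
  Let $V_\bv$ be the event that all $j$ such customers exist, and let
  $\eta$ be the number of arrivals in block $0$. The mean count is
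  $\sum_\bv\E[\eta;V_\bv]$, and by (R1)
  \begin{equation}\label{eq:dom}
    \E[\eta;V_\bv]\le\frac\Delta a\prod_{i}\Pr(\zeta(\Delta)\ge v_i).
  \end{equation}
  Hence $\Lambda(\bu)$ is bounded by a constant which does not depend on
  $\bu$ or $\Delta$.

  The following statements hold uniformly in $t$, $\bu$, $\bv$ and
  $\Delta$. They apply also when marking is stopped after fewer than $j$
  customers.

  (a) \emph{If fewer than $m$ customers are marked, the number waiting at
  time $t$ is tight.} A customer starts service at his arrival time or at
  the $s$th largest departure time of the earlier customers, whichever is
  later. That departure time is at most the $(k+1)$th largest among the
  unmarked customers. By induction, every customer starts no later than
  in the stationary queue with $k+1>\rho$ servers and the original input.

  (b) \emph{The residual service times of unmarked customers at time $t$
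  are tight.} By (R1), the mean number which exceed $y$ is at most
  $\E\zeta(1)\sum_{l\ge0}\ov B(y+l)$.

  (c) \emph{For each $q$, the probability that $m$ customers are marked
  by time $t-t'$, and that at most $q$ are waiting at time $t$, tends to
  zero as $t'\to\infty$.} By monotonicity we may suppose that only $m$
  customers are marked. The unmarked work present at time $t$ is then at
  least the supremum, over $0\le y\le t'$, of the work arriving in
  $(t-y,t]$ minus $ky$. This supremum tends to infinity in probability,
  since $\sigma_1-k\tau_1$ is non-degenerate and has non-negative mean.
  The service times of the waiting customers are independent of their
  number, so (b) forces that number to be large.

  \emph{Step 3: the values of $\Lambda$.} Let $j\ge m$. Call $\bu$
  \emph{$G$-separated} if the numbers $u_1,\dots,u_j,0$ are at distance
  at least $G$ from one another. For such $\bu$, ordered as in Step~2,
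  let $\eta_i$ be the number of services started in block $u_i$ when only
  the first $i-1$ customers are marked. Thus
  $V_\bv=\{\eta_i\ge v_i\mbox{ for all }i\}$. Let first $G\to\infty$ and
  then $\Delta\to\infty$. We claim that, on the event that those $i-1$
  customers exist, and uniformly in $\bu$ and $\bv$,
  \[
    \frac{\eta_i}{\Delta}\to\lambda_i:=
    \begin{cases}1/a,&i\le m,\\(s-i+1)/b,&i>m,\end{cases}
    \qquad\mbox{in probability.}
  \]
  For $i\le m$, (a) shows that $\eta_i$ differs from the number of
  arrivals in the block by a tight amount. For $i>m$, (c) and (R1) show
  that with high probability the $s-i+1$ unblocked servers are busy
  throughout the block. They then act as independent renewal processes,
  whose delays are tight by (b). This proves the claim.

  Consequently, for any $\delta>0$, $\Pr(V_\bv)\to1$ uniformly over those
  $\bv$ with $v_i\le(\lambda_i-\delta)\Delta$ for all $i$, and
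  $\Pr(V_\bv)\to0$ uniformly over those with
  $v_i\ge(\lambda_i+\delta)\Delta$ for some $i$. Also
  $\eta/\Delta\to1/a$ in $L^1$. By \eqref{eq:dom} and the $L^1$
  convergence of $\zeta(\Delta)/\Delta$, the terms with
  $\max_iv_i>2s\Delta/b$ are negligible. Hence, uniformly over
  $G$-separated $\bu$,
  \begin{equation}\label{eq:Lam}
    \Lambda(\bu)\to\prod_{i=1}^j\lambda_i
    =\frac{\kappa}{b^j}\,\frac{s!}{(s-j)!}.
  \end{equation}

  Now fix $\Delta$. By (b), (c) and (R1), when $G$ and $K$ are large the
  extra requirement in $\Lambda^-$ holds throughout block $0$, outside a
  subset of $V_\bv$ of small probability. Dominated convergence, based on
  \eqref{eq:dom}, shows that $\Lambda-\Lambda^-\to0$ uniformly over
  $G$-separated $\bu$ as $G,K\to\infty$. In the same way,
  \begin{equation}\label{eq:Lamq}
    \Lambda_q(\bu)\to0\quad\mbox{ as the $m$th largest of the $u_i$
    tends to infinity.}
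  \end{equation}

  \emph{Step 4: the weights.} Put
  $\chi_i=\Delta\ov B(y_i-\Delta)/\int_{I_i}\ov B(y)\,dy$. The sum of
  $B(I_i^\pm+u\Delta)$ over $u$ telescopes to a Riemann sum for $\ov B$,
  and monotonicity gives
  \[
    \Bigl|\sum_{u\ge0}w_i^\pm(u)-1\Bigr|\le2\chi_i,\qquad
    \sup_uw_i^\pm(u)\le\chi_i.
  \]
  Since $B\in\LL$, we have $\chi_i\to0$ as $K\to\infty$, uniformly in
  $y_i\ge K$. So the total weight in \eqref{eq:sand} tends to one, and
  the weight of those $\bu$ which are not $G$-separated tends to zero.
  Also $B_e(0,K]\to1$. Choosing $\Delta$, then $G$, and then $K$ large,
  we obtain (ii) from \eqref{eq:sand} and \eqref{eq:Lam}. The boundedness
  of $\Lambda$ gives (i).

  Finally, with $\Delta$ and $K$ fixed, long-tailedness gives
  $\sup_uw_i^+(u)\to0$ as $y_i\to\infty$. For an $H$-good cell this
  applies to $m$ of the indices $i$. So the weight of those $\bu$ whose
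  $m$th largest coordinate is below any given bound tends to zero as
  $H\to\infty$. Together with \eqref{eq:Lamq} this gives (iii).
\end{proof}

\section{Queues with long-tailed service times}
\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
  Suppose that $B\in\LL$ and $\rho<s$, and let $k=\lfloor\rho\rfloor$.
  Then
  \[
    \Pr(D>x)\sim\frac{\rho^{s-k}\,k!}{s!}\,\Pr(M>x)
    \quad\mbox{ as }x\to\infty.
  \]
\end{theorem}

\begin{proof}
  Fix $\eps\in(0,\kappa/2)$, and take $K$ and $C$ from
  Lemma~\ref{lem:res}. We use the notation of Lemma~\ref{lem:fp} with
  this $K$.

  Let $I$ be a cell and $r\in I$. The event
  $(\xi_0^1,\dots,\xi_0^s)\in I$ has probability $\Pi(I)$ and is
  independent of $N_r$ and the $T_n$. On this event corresponding points
  of $N_r$ and $N$ are within $K$ of each other, so that
  \[
    N(t+K,t'-K]\le N_r(t,t']\le N(t-K,t'+K],\qquad0\le t\le t'.
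  \]
  For fixed $n$, reflect time by $t\mapsto T_n+x-t$ and reverse the order
  of $\tau_1,\dots,\tau_n$. This preserves the joint law of $N$ and these
  interarrival times. It takes $T_i$ to $\theta_{n-i}$, and
  $(\xi_0^1,\dots,\xi_0^s)$ to $A(\theta_n)$. Endpoints of the intervals
  are a.s.\ not points of $N$. After the reflection, therefore,
  \eqref{eq:iota} implies that $n-i\in\II^+$, and is implied by
  $n-i\in\II^-$.

  In particular, if $\iota_n(r)<L$, then $\II^+$ meets $(n-L,n]$ and
  $\nu^->n-L$. Hence $n$ belongs to $\TT_L=\TT+\{0,\dots,L-1\}$. In the
  other direction, $\nu^-\le n<\nu+L$ implies that $\iota_n(r)<L$.
  Summing over $n$, we obtain
  \begin{align}
    \gamma_L(I):=\Pi(I)\sup_Ig_L
    &\le\frac1L\,\E\#\{n\in\TT_L:A(\theta_n)\in I\},\label{eq:up}\\
    \Pi(I)\inf_Ig_{L,q}
    &\ge\frac1L\,\E\#\{n\in[\nu^-,\nu+L):A(\theta_n)\in I,\ N_n\le q\},
    \label{eq:low}
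  \end{align}
  where $N_n=N(\theta_{(n-L)^+}-K,\,\theta_n+K]$.

  Consider first the upper bound. We always have $|\TT_L|\le L|\TT|$. If
  $\nu^--\nu\le d$, then also $\TT_L\subset[\nu,\nu+d+L)$. By
  Lemma~\ref{lem:fp}(i), (iii) and the Cauchy--Schwarz inequality,
  \[
    e(d):=\limsup_{x\to\infty}\E_x[|\TT|;\,\nu^--\nu>d]\to0
    \quad\mbox{ as }d\to\infty.
  \]
  It follows from \eqref{eq:up} and \eqref{eq:nu} that, for all $L$ and
  $d$,
  \begin{equation}\label{eq:all}
    \limsup_{x\to\infty}\frac1{p(x)}\sum_I\gamma_L(I)\le1+\frac dL+e(d).
  \end{equation}
  If the sum is restricted to cells which are not $H$-good, then by
  Lemma~\ref{lem:fp}(ii) the upper limit is at most $e(d)$ for every $d$,
  and so is zero.

  Let $\delta(H)$ be the supremum in Lemma~\ref{lem:res}(iii) with $q=L$.
  For $H\ge K$, Lemmas~\ref{lem:dec} and \ref{lem:res} give
  \[
    \Pr(D>x)\le(\kappa+\eps)\sum_I\gamma_L(I)+\delta(H)\sum_I\gamma_1(I)
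    +C\!\!\sum_{I\ \text{not $H$-good}}\!\!(\gamma_L(I)+\gamma_1(I)).
  \]
  Divide by $p(x)$, and let $x$, $H$, $L$ and $d$ tend to infinity in
  that order. This gives $\limsup\Pr(D>x)/p(x)\le\kappa+\eps$.

  For the lower bound, fix $d<L<q$. By Lemma~\ref{lem:res} there is an
  $H$ such that $\Pr(R\in I,\,Q\ge q)\ge(\kappa-2\eps)\Pi(I)$ for all
  $H$-good cells. For $\nu\le n<\nu+L$, \eqref{eq:min} gives
  \[
    N_n\le L+N(t_0,\theta_{\nu+L}+K].
  \]
  By (R1), under $\Pr_x$ the last count is stochastically at most
  $\zeta(T_L+2K)$, where $\zeta$ is independent of $T_L$. When
  $\nu^--\nu\le d$, the range $[\nu^-,\nu+L)$ contains at least $L-d$
  integers. So Lemma~\ref{lem:dec}, \eqref{eq:low} and
  Lemma~\ref{lem:fp}(ii) show that $\liminf\Pr(D>x)/p(x)$ is at least
  \[
    (\kappa-2\eps)\Bigl(1-\frac dL\Bigr)
    \Bigl(\Pr\bigl(\zeta(T_L+2K)\le q-L\bigr)
    -\limsup_{x\to\infty}\Pr_x(\nu^--\nu>d)\Bigr).
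  \]
  Letting $q$, $L$ and $d$ tend to infinity in that order gives the bound
  $\kappa-2\eps$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
  For $s=1$, $M$ is distributed as the independent sum $\xi^1_0+D$. The
  theorem then reads $\Pr(D>x)\sim\rho\Pr(\xi^1_0+D>x)$, which for
  Poisson arrivals is an identity, by the Pollaczek--Khinchine formula.
  The hypothesis $B\in\LL$ cannot simply be dropped. For the $M/M/2$
  queue $\Pr(D>x)/\Pr(M>x)=\rho^2/(2+\rho)$ for all $x$, and this differs
  from $\kappa$.
\end{remark}

The theorem has two immediate corollaries. The first follows from
Lemma~\ref{lem:L}.

\begin{corollary}\label{cor:L}
  In any stable $GI/GI/s$ queue with long-tailed service times, the
  stationary waiting time is long-tailed.
\end{corollary}

The second concerns the supremum which, in its continuous-time form,
gives the upper bound of Gamarnik and Goldberg \cite{GG} for the queue
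length.

\begin{corollary}\label{cor:Q}
  Under the conditions of Theorem~{\rm\ref{thm:main}},
  \[
    \Pr(Q\ge l)\sim\frac{\rho^{s-k}\,k!}{s!}\,
    \Pr\Bigl(\sup_{n\ge0}\bigl(n-N(0,T_n]\bigr)\ge l\Bigr)
    \quad\mbox{ as }l\to\infty.
  \]
\end{corollary}

\begin{proof}
  A customer finds at least $l$ customers waiting if and only if his
  $l$th predecessor is still waiting. Hence $\Pr(Q\ge l)=\Pr(D>T_l)$,
  with $T_l$ independent of $D$. By \eqref{eq:MN}, the probability on the
  right side of the assertion equals $\E p(T_l)$, which is at least
  $p(2al)/2$. For any fixed $y$, $\Pr(T_l\le y)$ decays exponentially in
  $l$, and so is $o(\E p(T_l))$. The result now follows from
  Theorem~\ref{thm:main}.
\end{proof}

\section{Queues with subexponential service times}
\label{sec:sub}

A distribution $F$ on $[0,\infty)$ with unbounded support is
\emph{subexponential}, written $F\in\SSR$, if $\ov{F*F}(x)\sim2\ov F(x)$.
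Let $Y_1,Y_2,\dots$ be independent with distribution $B_e$. We use three
known results.
\begin{itemize}
\item[(S1)] Since $B_e\in\LL$, we have $B_e\in\SSR$ if and only if
  $\Pr(Y_1+Y_2>x,\,Y_1>h(x),\,Y_2>h(x))=o(\ov{B_e}(x))$ for every function
  $h$ with $h(x)\to\infty$ (\cite{AFK}; \cite[Lemma~12]{FKZ}).
\item[(S2)] If $F\in\SSR$ and $\ov{G_i}(x)/\ov F(x)\to c_i$ for $i=1,2$,
  then $\ov{G_1*G_2}(x)/\ov F(x)\to c_1+c_2$ (\cite[Corollary~19]{FKZ}).
\item[(S3)] If $B_e\in\SSR$ and $a'>b$, then
  $\Pr(\sup_l(\sigma_1+\dots+\sigma_l-a'l)>x)\sim b\,\ov{B_e}(x)/(a'-b)$
  (\cite{P,V}).
\end{itemize}

For the rest of the paper $\rho<1$, so that $k=0$. Let
$Y_{(1)}<\dots<Y_{(s)}$ be the order statistics of $Y_1,\dots,Y_s$. On
the event $Y_{(1)}>x$, let $J$ be the a.s.\ unique index
$j\in\{1,\dots,s\}$ which minimises
\[
  z_j=\frac1{j-\rho}\sum_{i=1}^j(Y_{(i)}-x).
\]
Define
\[
  \Phi(x)=\E\Bigl[\frac{J}{J-\rho};\ Y_{(1)}>x\Bigr].
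\]
The ratio $\Phi(x)/\ov{B_e}(x)^s$ lies between $s/(s-\rho)$ and
$1/(1-\rho)$.

\begin{theorem}\label{thm:sub}
  Suppose that $B\in\LL$ and $\rho<1$. Then, for any $s\ge1$,
  \[
    \liminf_{x\to\infty}\frac{\Pr(D>x)}{\Phi(x)}\ge\frac{\rho^s}{s!},
  \]
  and the following conditions are equivalent:

  {\rm(i)} $B_e\in\SSR$;

  {\rm(ii)} $\Pr(D>x)\sim\dfrac{\rho^s}{s!}\,\Phi(x)$ as $x\to\infty$.
\end{theorem}

For $s=1$ this is the theorem of Pakes and Veraverbeke, with its converse
due to Pakes \cite{P} and Korshunov \cite{Ko}. For $s=2$ the implication
from (i) to (ii) is Theorem~1 of Foss and Korshunov \cite{FK06}, where
the formula is written differently. These earlier results do not require
$B\in\LL$. For general $s$ the order $\ov{B_e}(x)^s$ is known from
\cite{FK06,FK12}, and our upper bound uses the comparison with
independent single-server queues introduced there.

We first show that $\Phi$ counts the configurations with one big interval
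in each renewal process. For $\bn=(n_1,\dots,n_s)$ write
$|\bn|=\sum_in_i$, and for $\alpha>\beta>0$ and $c\in\R$ put
\[
  \Sigma_{\alpha,\beta,c}(x)=\sum_{\bn\ge0}\ \prod_{i=1}^s
  \Pr\bigl(\xi^i_{n_i}>x+c+\alpha|\bn|-\beta n_i\bigr).
\]

\begin{lemma}\label{lem:sum}
  For any $\eps>0$, if $(\alpha,\beta)$ is sufficiently close to $(a,b)$,
  then for every $c$
  \[
    \limsup_{x\to\infty}|\Sigma_{\alpha,\beta,c}(x)/\Phi(x)-1|\le\eps.
  \]
\end{lemma}

\begin{proof}
  Group the terms by the number $j$ of non-zero $n_i$. Since $B$ and
  $B_e$ are long-tailed, we may drop $c$ and replace sums by integrals:
  \[
    \Sigma_{\alpha,\beta,c}(x)\sim\ov{B_e}(x)^s+\sum_{j=1}^s\binom sj
    \int_{(0,\infty)^j}\ov{B_e}(x+\alpha|t|)^{s-j}
    \prod_{i=1}^j\ov B(x+\alpha|t|-\beta t_i)\,dt.
  \]
  For $(\alpha,\beta)$ near $(a,b)$, the ratios $\alpha/a$ and
  $(\alpha|t|-\beta t_i)/(a|t|-bt_i)$ lie in $[1-\delta,1+\delta]$ with
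  $\delta$ small, because $a>b$. By monotonicity and a rescaling of $t$,
  the right side is then within factors $(1\pm\delta)^{-s}$ of its value
  at $(a,b)$. It remains to show that this value is $\Phi(x)$.

  In the $j$th integral substitute $y_i=x+a|t|-bt_i$. The Jacobian has
  modulus $b^{j-1}(ja-b)$, we have $a|t|=\sum_i(y_i-x)/(j-\rho)$, and the
  conditions $t_i>0$ become $y_i<x+a|t|$. Since $\ov B(y)\,dy=bB_e(dy)$,
  the $j$th term equals
  \[
    \frac{\rho}{j-\rho}\,\Pr\bigl(x<Y_{(1)},\
    Y_{(j)}<x+z_j<Y_{(j+1)}\bigr),\qquad Y_{(s+1)}=\infty.
  \]
  Now $z_1>Y_{(1)}-x$, and $z_{j+1}$ is a weighted average of $z_j$ and
  $Y_{(j+1)}-x$. So the sequence $z_j$ decreases until
  $x+z_j<Y_{(j+1)}$, and increases thereafter. The event in the last
  display is therefore a.s.\ equal to $\{Y_{(1)}>x,\,J=j\}$. Summing over
  $j$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
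  By Theorem~\ref{thm:main} it suffices to compare $p(x)$ with $\Phi(x)$.
  Fix $\eps>0$ and a small $\delta\in(0,(a-b)/4)$. Define the events
  \begin{align*}
    V^0&=\{T_n\le(a+\delta)n+c\mbox{ for all }n\},\\
    V^i_l&=\{|S^i_n-\xi^i_l{\bf1}\{n\ge l\}-bn|\le\delta n+c
    \mbox{ for all }n\}.
  \end{align*}
  By the strong law of large numbers we may choose $c$ so that each has
  probability at least $1-\eps$, for all $l$. The event $V^i_l$ is
  independent of $\xi^i_l$, and on it
  \begin{equation}\label{eq:small}
    \xi^i_n\le b+2c+2\delta n\quad\mbox{ for all }n\ne l.
  \end{equation}
  Call the $i$th process \emph{regular} if $V^i_l$ occurs for some $l$.

  \emph{The lower bound.} For each $\bn$ consider the event that $V^0$
  and all the $V^i_{n_i}$ occur, and that
  $\xi^i_{n_i}>x+2c+(a+\delta)|\bn|-(b-\delta)n_i$ for all $i$. It implies
  that $M>x$. By \eqref{eq:small} these events are disjoint for large
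  $x$. Hence
  \begin{equation}\label{eq:reg}
    \Pr(M>x,\mbox{ all processes are regular})
    \ge(1-\eps)^{s+1}\,\Sigma_{a+\delta,b-\delta,2c}(x).
  \end{equation}
  Lemma~\ref{lem:sum} now gives $\liminf p(x)/\Phi(x)\ge1$.

  \emph{Proof that {\rm(i)} implies {\rm(ii)}.} Put $a'=a-\delta$, and
  let $M'$ be defined by \eqref{eq:M} with $a'n$ in place of $T_n$. Then
  $M\le M'+\sup_n(a'n-T_n)$. The last supremum is independent of $M'$ and
  has a finite exponential moment, since its steps are bounded above and
  have negative mean. Also $M'$ is long-tailed by Lemma~\ref{lem:L}. So
  \eqref{eq:pot} and dominated convergence give
  $p(x)\le(1+o(1))\Pr(M'>x)$.

  Suppose that $M'>x>c$, as shown by the indices $\bn$, and that
  $V^i_{l_i}$ occurs for each $i$. Then $n_i\ge l_i$ for all $i$, and
  since $a'>b+\delta$,
  \[
    \xi^i_{l_i}>x-c+a'|\bn|-(b+\delta)n_i
    \ge x-c+a'(l_1+\dots+l_s)-(b+\delta)l_i.
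  \]
  Thus
  \begin{equation}\label{eq:reg2}
    \Pr(M'>x,\mbox{ all processes are regular})
    \le\Sigma_{a',b+\delta,-c}(x).
  \end{equation}

  Next, $M'>x$ implies that each of the independent variables
  $M_i=\sup_l(S^i_l-a'l)$ exceeds $x$. By (S2) and (S3),
  \[
    \Pr(M_i>x)\sim\Bigl(1+\frac b{a'-b}\Bigr)\ov{B_e}(x).
  \]
  The events $V^i_l\cap\{\xi^i_l>x+c+(a'-b+\delta)l\}$, $l\ge0$, are
  disjoint for large $x$ and are contained in $\{M_i>x\}$. Their total
  probability is at least
  \[
    (1-\eps+o(1))\Bigl(1+\frac b{a-b}\Bigr)\ov{B_e}(x).
  \]
  So the probability that $M_i>x$ and the $i$th process is not regular is
  eventually at most $C(\eps+\delta)\ov{B_e}(x)$, where $C$ does not
  depend on $\eps$ or $\delta$. By independence, the probability that
  $M'>x$ and some process is not regular is eventually at most
  $C'(\eps+\delta)\ov{B_e}(x)^s$, with $C'$ of the same kind. Together
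  with \eqref{eq:reg2} and Lemma~\ref{lem:sum}, this gives
  $\limsup p(x)/\Phi(x)\le1$.

  \emph{Proof that {\rm(ii)} implies {\rm(i)}.} Suppose that
  $p(x)\sim\Phi(x)$, and fix $\eps'>0$. By \eqref{eq:reg} and
  Lemma~\ref{lem:sum} we may choose $\eps$, $\delta$ and $c$ so that, for
  all large $x$,
  \begin{equation}\label{eq:irr}
    \Pr(M>x,\mbox{ the first process is not regular})
    \le\eps'\,\ov{B_e}(x)^s.
  \end{equation}
  Choose $h>b+2c$ so large that $\sum_{n\ge1}\ov B(h+2an)\le1/2$. For
  $l\ge1$ consider the event that
  \begin{gather*}
    \xi^1_0>h,\qquad\xi^1_l>\max(h,x-\xi^1_0)+2al,\qquad
    \xi^1_n\le h+2an\ \mbox{ for }n\ne0,l,\\
    T_l\le2al,\qquad\xi^i_0>x+2al\ \mbox{ for }i\ge2.
  \end{gather*}
  These events are disjoint. On each of them $M>x$, as is shown by
  $\bn=(l,0,\dots,0)$, and by \eqref{eq:small} the first process is not
  regular.

  Define $d(x)$ by $\ov{B_e}(x+d(x))=\ov{B_e}(x)/2$, so that
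  $d(x)\to\infty$. Keep only those $l$ with $2al\le d(x)$, and write
  $w=\max(h,x-y)$. Since $\Pr(T_l\le2al)\ge1/2$, \eqref{eq:irr} yields
  \[
    \int_h^\infty\sum_{1\le l\le d(x)/2a}\ov B(w+2al)\,B_e(dy)
    \le2^{s+1}\eps'\,\ov{B_e}(x).
  \]
  By monotonicity and \eqref{eq:pot}, once $d(x)\ge4a$ the inner sum is
  at least a fixed positive multiple of $B_e(w,w+d(x)]$. Hence, for all
  large $x$,
  \[
    \Pr\bigl(Y_1>h,\ Y_2>h,\ x<Y_1+Y_2\le x+d(x)\bigr)
    \le C\eps'\,\ov{B_e}(x),
  \]
  where $C$ does not depend on $\eps'$ or $h$. Apply this at the points
  $x_0=x$, $x_{n+1}=x_n+d(x_n)$, for which
  $\ov{B_e}(x_n)=2^{-n}\ov{B_e}(x)$. Summing, we obtain
  \[
    \Pr(Y_1>h,\ Y_2>h,\ Y_1+Y_2>x)\le2C\eps'\,\ov{B_e}(x).
  \]
  The left side decreases in $h$, and $\eps'$ is arbitrary. So
  $B_e\in\SSR$ by (S1).
\end{proof}

\end{document}
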